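\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\JJ}{\mathbb J}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}\Large\bf
An elementary proof of universality for averages of characteristic
polynomials at the origin of the spectrum
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Averages of products and ratios of characteristic polynomials in the unitary
ensemble $Z_n^{-1}|\det X|^{2\alpha}e^{-n\tr V(X)}dX$ are built from three
kernels. Vanlessen proved that at the origin of the spectrum these kernels
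tend to Bessel kernels, with error $O(1/n)$. His proof rests on a complete
steepest descent analysis of a Riemann-Hilbert problem. We prove the same
theorems, for the same potentials and with the same error, without that
analysis. Our approach is to bound the orthogonal polynomials and their Cauchy
transforms from above, using Cauchy's formula and one trial polynomial, and
then to apply the maximum principle in a disk around the origin. Multi-interval
supports and singular potentials need no separate treatment.
\end{abstract}

\section{Introduction}

We study $n\times n$ Hermitian matrices $X$ with distribution
\begin{equation}\label{ensemble}
  \frac1{Z_n}|\det X|^{2\alpha}e^{-n\tr V(X)}dX,\qquad \alpha>-1/2 .
\end{equation}
The weight attached to this ensemble is $w_n(x)=|x|^{2\alpha}e^{-nV(x)}$,
$x\in\R$. Write $\|\cdot\|$ for the norm of $L^2(w_n\,dx)$ and $\pi_{j,n}$ for
the monic orthogonal polynomial of degree $j$, and put
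\[
  \gamma_{j,n}=\frac1{\|\pi_{j,n}\|},\qquad
  h_{j,n}(z)=\frac1{2\pi i}\int\frac{\pi_{j,n}(x)w_n(x)}{x-z}\,dx,
  \qquad z\in\C\setminus\R .
\]
Strahov and Fyodorov \cite{SF}, see also \cite{BDS}, expressed the averages of
products and ratios of the characteristic polynomials $\det(z-X)$ through
determinants of the three kernels in Table \ref{finite}. Universality for the
averages is therefore a question about these kernels. For $\alpha=0$ it was
answered in the bulk in \cite{SF}. For the ensemble (\ref{ensemble}), Akemann
and Fyodorov \cite{AF} found by a non-rigorous argument that Bessel and Hankel
functions appear at the origin, and Vanlessen \cite{V} proved that the limits
are the kernels in Table \ref{limiting}.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|}
\hline
\multicolumn{2}{|c|}{Finite kernels}\\ \hline
$W_{I,N}(\zeta,\eta)$ &
$\bigl(\pi_{N,n}(\zeta)\pi_{N-1,n}(\eta)-\pi_{N-1,n}(\zeta)\pi_{N,n}(\eta)\bigr)/(\zeta-\eta)$\\ \hline
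$W_{II,N}(\zeta,\eta)$ &
$\bigl(h_{N,n}(\zeta)\pi_{N-1,n}(\eta)-h_{N-1,n}(\zeta)\pi_{N,n}(\eta)\bigr)/(\zeta-\eta)$\\ \hline
$W_{III,N}(\zeta,\eta)$ &
$\bigl(h_{N,n}(\zeta)h_{N-1,n}(\eta)-h_{N-1,n}(\zeta)h_{N,n}(\eta)\bigr)/(\zeta-\eta)$\\ \hline
\end{tabular}
\caption{The three kernels of degree $N$ for the weight $w_n$.}\label{finite}
\end{table}

In Table \ref{limiting}, each of $\mathcal C,\mathcal D$ is the Bessel function
$J$ or a Hankel function $H^{(1)},H^{(2)}$, and
\[
  [\mathcal C,\mathcal D]=
  \frac{\mathcal C_{\alpha+\frac12}(\pi\zeta)\mathcal D_{\alpha-\frac12}(\pi\eta)
       -\mathcal C_{\alpha-\frac12}(\pi\zeta)\mathcal D_{\alpha+\frac12}(\pi\eta)}{\zeta-\eta}.
\]
Branches are principal, and removable singularities are filled in. In
particular $\JJ_{\alpha,I}$ is entire.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|l|}
\hline
\multicolumn{2}{|c|}{Limiting Bessel kernels}\\ \hline
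$\JJ_{\alpha,I}(\zeta,\eta)$ &
$\phantom{-}\frac\pi2\,\zeta^{\frac12-\alpha}\eta^{\frac12-\alpha}\,[J,J]$\\ \hline
$\JJ^+_{\alpha,II}(\zeta,\eta)$ &
$\phantom{-}\frac\pi4\,\zeta^{\frac12+\alpha}\eta^{\frac12-\alpha}\,[H^{(1)},J]$\\
$\JJ^-_{\alpha,II}(\zeta,\eta)$ &
$-\frac\pi4\,\zeta^{\frac12+\alpha}\eta^{\frac12-\alpha}\,[H^{(2)},J]$\\ \hline
$\JJ^+_{\alpha,III}(\zeta,\eta)$ &
$\phantom{-}\frac\pi8\,\zeta^{\frac12+\alpha}\eta^{\frac12+\alpha}\,[H^{(1)},H^{(1)}]$\\
$\JJ^\pm_{\alpha,III}(\zeta,\eta)$ &
$-\frac\pi8\,\zeta^{\frac12+\alpha}\eta^{\frac12+\alpha}\,[H^{(1)},H^{(2)}]$\\
$\JJ^-_{\alpha,III}(\zeta,\eta)$ &
$\phantom{-}\frac\pi8\,\zeta^{\frac12+\alpha}\eta^{\frac12+\alpha}\,[H^{(2)},H^{(2)}]$\\ \hline
\end{tabular}
\caption{The limiting kernels found in \cite{V}.}\label{limiting}
\end{table}

\medskip

The purpose of this paper is to give a short and elementary proof of
Vanlessen's results. We keep his assumptions:
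\begin{align}
  &V:\R\to\R\ \text{is real analytic},\label{V1}\\
  &V(x)/\log(x^2+1)\to+\infty\quad\text{as }|x|\to\infty,\label{V2}\\
  &\psi(0)>0.\label{V3}
\end{align}
Here $\psi$ is the density of the equilibrium measure $\mu_V$, the probability
measure on $\R$ that minimizes
$\iint\log|x-t|^{-1}d\mu(x)d\mu(t)+\int V d\mu$. We write $\C_+$ and $\C_-$ for
the open upper and lower half-planes, and abbreviate
\[
  \zeta_n=\frac{\zeta}{n\psi(0)},\qquad \eta_n=\frac{\eta}{n\psi(0)},\qquad
  \beta=\frac{V'(0)}{2\psi(0)} .
\]
The following are Theorems 1.1--1.3 of \cite{V}. In each of them
(\ref{V1})--(\ref{V3}) hold, $m\in\mathbb Z$ is fixed, and $n\to\infty$.

\begin{theorem}\label{thmI}
Uniformly for $\zeta,\eta$ in compact subsets of $\C$,
\[
  \frac{\gamma_{n+m-1,n}^2}{n\psi(0)}\,W_{I,n+m}(\zeta_n,\eta_n)
  =\bigl(n\psi(0)\bigr)^{2\alpha}e^{nV(0)}
   \Bigl(e^{\beta(\zeta+\eta)}\JJ_{\alpha,I}(\zeta,\eta)+O(1/n)\Bigr).
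\]
\end{theorem}

\begin{theorem}\label{thmII}
Let $\JJ_{\alpha,II}$ stand for $\JJ^+_{\alpha,II}$ if $\zeta\in\C_+$, and for
$\JJ^-_{\alpha,II}$ if $\zeta\in\C_-$. Uniformly for $\zeta$ in compact subsets
of $\C\setminus\R$ and $\eta$ in compact subsets of $\C$,
\[
  \gamma_{n+m-1,n}^2\frac{\zeta-\eta}{n\psi(0)}\,W_{II,n+m}(\zeta_n,\eta_n)
  =(\zeta-\eta)e^{-\beta(\zeta-\eta)}\JJ_{\alpha,II}(\zeta,\eta)+O(1/n).
\]
\end{theorem}

\begin{theorem}\label{thmIII}
Let $\JJ_{\alpha,III}$ stand for $\JJ^+_{\alpha,III}$ on $\C_+\times\C_+$, for
$\JJ^\pm_{\alpha,III}$ on $\C_+\times\C_-$, and for $\JJ^-_{\alpha,III}$ on
$\C_-\times\C_-$. Uniformly for $(\zeta,\eta)$ in compact subsets of these three
sets,
\[
  \frac{\gamma_{n+m-1,n}^2}{n\psi(0)}\,W_{III,n+m}(\zeta_n,\eta_n)
  =\frac{e^{-nV(0)}}{\bigl(n\psi(0)\bigr)^{2\alpha}}
   \Bigl(e^{-\beta(\zeta+\eta)}\JJ_{\alpha,III}(\zeta,\eta)+O(1/n)\Bigr).
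\]
\end{theorem}

Like the proof in \cite{V}, ours works with the $2\times2$ matrix $Y$ of
orthogonal polynomials and Cauchy transforms introduced by Fokas, Its and Kitaev
\cite{FIK}. Near the origin $Y=MP$, where $P$ is an explicit matrix of Bessel
functions and $M$ is analytic with determinant one. The theorems follow quickly
once $M$ is known to be bounded, uniformly in $n$, on a fixed disk. This
reduction is due to Kuijlaars and Vanlessen \cite{KV,V}, and we reprove it below.

The difficulty is the bound on $M$. In \cite{KV,V} it comes from computing $M$
asymptotically, by the steepest descent analysis of the Riemann-Hilbert (RH)
problem for $Y$. That analysis needs the opening of lenses, an outer parametrix
made of Riemann theta functions and a multi-interval Szeg\H{o} function, Airy
parametrices at the regular endpoints, the existence theory of \cite{DKMVZ} for
parametrices at the singular points of $V$, and the theory of small norm RH
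problems.

We use none of these, because $M$ can be bounded without being computed. Let
$U(z)=\int\log|z-t|\,d\mu_V(t)$, and normalize $V$ by an additive constant. We
show directly that, on a small circle around the origin, the first columns of
$Y$ and $P$ are at most of size $e^{nU}$ and the second columns at most of size
$e^{-nU}$. These factors cancel in $M=YP^{-1}$. The estimates are easy because
they are allowed to lose any fixed power of $|\Im z|$, a loss that the maximum
principle removes afterwards. The only results we quote, beyond textbook
analysis, are the basic properties (E1), (E2) of $\mu_V$ stated in
Section \ref{sec:bounds}, and classical formulas for Bessel functions.

Several ingredients have earlier sources. A priori estimates were used in place
of parametrices by Piorkowski \cite{P}, who keeps the outer parametrix and
dispenses with the local ones, for fixed weights on $[-1,1]$. Trial polynomials
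obtained by cutting a measure into pieces of equal mass are a standard tool of
weighted approximation, see Totik \cite{T} and \cite{ST}. Lemma \ref{trial} is a
variant of that construction for monotone densities. Our bound for $\pi_{j,n}$
is of Bernstein-Walsh type, the identity (\ref{move}) is familiar from Pad\'e
approximation, and the removal of the power of $|\Im z|$ is the elementary case
of Levinson's log-log theorem \cite{L}. There are other approaches to
universality without steepest descent, for the sine kernel with varying weights
\cite{LL,PS}, for ratios of characteristic polynomials with a fixed measure
\cite{BS}, and for fixed measures with a power singularity \cite{D,ELW}. They
need much less smoothness, but they give limits without the error term $O(1/n)$.

\medskip

Section \ref{sec:bounds} contains the upper bounds. In Section \ref{sec:origin}
we use them to bound $M$, and in Section \ref{sec:proof} we deduce the three
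theorems.

\section{Bounds for the orthogonal polynomials and their Cauchy transforms}
\label{sec:bounds}

In this section we estimate the entries of $Y$ away from the real axis.
Throughout, $n$ is sufficiently large, and $C$ denotes positive constants that
depend neither on $n$ nor on the point considered. We write $A\asymp A'$ if
$C^{-1}A'\le A\le CA'$.

For a compactly supported probability measure $\mu$ on $\R$ with bounded density,
put $U^\mu(z)=\int\log|z-t|\,d\mu(t)$. This function is continuous on $\C$, and
\begin{equation}\label{growth}
  e^{U^\mu(z)}\asymp 1+|z|,\qquad z\in\C .
\end{equation}
Let $U=U^{\mu_V}$. Under (\ref{V1}) and (\ref{V2}) the equilibrium measure has
the following properties, see \cite{DKM,ST}.
\begin{enumerate}
\item[(E1)] Its support $S$ is a finite union of compact intervals, its density
$\psi$ is continuous on $\R$, and $\psi^2$ agrees on $S$ with a function that is
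real analytic on $\R$.
\item[(E2)] There is a constant $\ell$ such that $2U-V\le\ell$ on $\R$, with
equality on $S$.
\end{enumerate}
Adding a constant $c$ to $V$ leaves $\mu_V$ and $\pi_{j,n}$ unchanged, and
multiplies $\gamma_{j,n}^2$ by $e^{nc}$ and $h_{j,n}$ by $e^{-nc}$.
Theorems \ref{thmI}--\ref{thmIII} are invariant under this change, so from now
on we assume that $\ell=0$.

\medskip

We begin with the trial polynomial, for a measure on one interval.

\begin{lemma}\label{trial}
Let $\mu$ be a probability measure on $[a,b]$ whose density is bounded, monotone,
and at least $c(x-a)^L(b-x)^L$, for some $c>0$ and some integer $L\ge1$. For
every integer $d>L$ there is a monic polynomial $q$ of degree $d$ such that
\begin{align}
  |q(x)|&\le Ce^{dU^\mu(x)}, && x\in\R,\label{q-upper}\\
  |q(z)|&\ge C^{-1}|\Im z|^{L+2}e^{dU^\mu(z)}, && |z|\le1,\label{q-lower}
\end{align}
with $C$ independent of $d$.
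\end{lemma}

\begin{proof}
After the reflection $x\mapsto-x$, if needed, the density is nondecreasing. Then
$F(x)=\mu([a,x])$ is convex and strictly increasing on $[a,b]$, and
$F(x)\ge C^{-1}(x-a)^{2L}$ there. Put $k=d-L$. The function $t(u)=F^{-1}(u/k)$
is increasing and concave on $[0,k]$, and $kU^\mu(z)=\int_0^k\log|z-t(u)|\,du$.
We take
\[
  q(z)=(z-a)^L\prod_{j=1}^k\bigl(z-t(j)\bigr).
\]
For a function $\varphi$ on $[0,k]$ let
\[
  E[\varphi]=\sum_{j=1}^k\varphi(j)-\int_0^k\varphi(u)\,du
  =\sum_{j=1}^k\int_{j-1}^j\bigl(\varphi(j)-\varphi(u)\bigr)du .
\]
Then $|E[\varphi]|$ is at most the total variation of $\varphi$, and
$E[\varphi]\le0$ if $\varphi$ is nonincreasing. With
$\varphi_z(u)=\log|z-t(u)|$ we have, by (\ref{growth}),
\begin{equation}\label{q-E}
  |q(z)|e^{-dU^\mu(z)}\asymp\Bigl(\frac{|z-a|}{1+|z|}\Bigr)^Le^{E[\varphi_z]} .
\end{equation}

Let $z$ be nonreal with $|z|\le1$. Then $\varphi_z$ has at most two intervals of
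monotonicity, and its values lie between $\log|\Im z|$ and $\log C$. Hence
$E[\varphi_z]\ge-2\log(C/|\Im z|)$, which gives (\ref{q-lower}).

Now let $x$ be real. If $x>b$, then $\varphi_x$ decreases and $E[\varphi_x]\le0$.
If $x<a$, then $\varphi_x$ increases and $e^{E[\varphi_x]}\le(b-x)/(a-x)$. In
both cases (\ref{q-E}) is bounded. There remains the case $x=t(s)$ with
$s\in[0,k]$. We may assume that $s$ is not an integer, since otherwise $q(x)=0$.
Write
\[
  \varphi_x(u)=\lambda(u)+\log\frac{t(u)-t(s)}{u-s},\qquad \lambda(u)=\log|u-s| .
\]
The last term is nonincreasing in $u$ because $t$ is concave, so
$E[\varphi_x]\le E[\lambda]$. If $[j-1,j]$ does not contain $s$, then $\lambda$
is concave there, and
\[
  \tfrac12\bigl(\lambda(j-1)+\lambda(j)\bigr)\le\int_{j-1}^j\lambda(u)\,du .
\]
For the one interval that contains $s$, the left side is negative and the right
side is at least $\int_{-1}^1\log|u|\,du=-2$. Summing over $j$ we find
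\[
  E[\lambda]\le2+\tfrac12\bigl(\lambda(k)-\lambda(0)\bigr)
  \le2+\tfrac12\log\frac ks=2-\tfrac12\log F(x).
\]
So $e^{E[\varphi_x]}\le C(x-a)^{-L}$, and (\ref{q-E}) is again bounded. This
proves (\ref{q-upper}).
\end{proof}

Cut $S$ at the zeros and the critical points of $\psi^2$. By (E1) this gives
finitely many intervals $S_1,\dots,S_r$. On each of them $\psi$ is monotone, is
positive in the interior, and vanishes at most to finite order at the endpoints.
Hence $\mu_V=\sum_pc_p\mu_p$, where $c_p=\mu_V(S_p)>0$ and each $\mu_p$ is a
probability measure on $S_p$ to which Lemma \ref{trial} applies, with a common
$L$.

Given an integer $d$ with $d-n$ fixed, put $d_p=\lfloor nc_p\rfloor$ for $p\ge2$
and $d_1=d-d_2-\dots-d_r$. Then $d_p=nc_p+O(1)$ for all $p$. Define
\[
  G_d(z)=\prod_{p=1}^r\exp\Bigl(d_p\int\log(z-t)\,d\mu_p(t)\Bigr).
\]
Across the real axis to the left of $S_p$, the $p$-th exponent jumps by
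$2\pi id_p$. So $G_d$ is analytic and without zeros in $\C\setminus S$, and
$G_d(z)\sim z^d$ at infinity. Its modulus $\exp\sum_pd_pU^{\mu_p}$ extends
continuously to $\C$. Applying (\ref{growth}) to each term of
$\log|G_d|-nU=\sum_p(d_p-nc_p)U^{\mu_p}$ gives
\begin{equation}\label{G}
  |G_d(z)|\asymp(1+|z|)^{d-n}e^{nU(z)},\qquad z\in\C .
\end{equation}

\begin{theorem}\label{bounds}
Fix $m\in\mathbb Z$ and let $j=n+m$. Then $\gamma_{j,n}\le C$, and there is a
positive integer $K$, depending only on $V$ and $\alpha$, such that for nonreal
$z$ with $|z|\le1$,
\begin{equation}\label{apriori}
  |\pi_{j,n}(z)|\le\frac{Ce^{nU(z)}}{|\Im z|^K},\qquad
  |h_{j,n}(z)|\le\frac{Ce^{-nU(z)}}{|\Im z|^K}.
\end{equation}
\end{theorem}

\begin{proof}
Split $j=d_1+\dots+d_r$ as above. Let $Q$ be the product of the polynomials that
Lemma \ref{trial} gives for the pairs $(\mu_p,d_p)$. It is monic of degree $j$,
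and by (\ref{G}) it satisfies, for $x\in\R$ and $|z|\le1$,
\begin{equation}\label{Q}
  |Q(x)|\le C(1+|x|)^me^{nU(x)},\qquad
  |Q(z)|\ge C^{-1}|\Im z|^{r(L+2)}e^{nU(z)} .
\end{equation}
Among monic polynomials of degree $j$, the norm is smallest for $\pi_{j,n}$.
Also $n(2U-V)\le2U-V$ on $\R$, by (E2). Hence
\begin{equation}\label{norm}
  \|\pi_{j,n}\|^2\le\|Q\|^2
  \le C\int(1+|x|)^{2m}|x|^{2\alpha}e^{2U(x)-V(x)}dx\le C,
\end{equation}
the integral being finite by (\ref{V2}), (\ref{growth}) and $\alpha>-1/2$.

If $T$ is a polynomial of degree at most $j$, then $(T(x)-T(z))/(x-z)$ is
orthogonal to $\pi_{j,n}$, so that
\begin{equation}\label{move}
  T(z)h_{j,n}(z)=\frac1{2\pi i}\int\frac{T(x)\pi_{j,n}(x)w_n(x)}{x-z}\,dx .
\end{equation}
Take $T=Q$. The Cauchy-Schwarz inequality and (\ref{norm}) give
$|Q(z)h_{j,n}(z)|\le C/|\Im z|$. With the lower bound in (\ref{Q}), this is the
estimate for $h_{j,n}$, for any $K\ge r(L+2)+1$.

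Next fix an integer $\kappa\ge\max(\alpha,0)$, and put
$\phi(z)=z^\kappa\pi_{j,n}(z)/G_{j+\kappa+1}(z)$. This function is analytic in
$\C\setminus S$, and $\phi(z)\sim1/z$ at infinity. Its modulus extends
continuously to $S$, where $|\phi|\le C|\pi_{j,n}|w_n^{1/2}$ by (\ref{G}) and
(E2). Apply Cauchy's formula in the exterior of contours surrounding the
components of $S$, and let the contours shrink to $S$. For every nonreal $z$ we
obtain
\begin{equation}\label{cauchy}
  |\phi(z)|\le\frac1\pi\int_S\frac{|\phi(x)|}{|x-z|}\,dx
  \le\frac{C\|\pi_{j,n}\|}{|\Im z|} .
\end{equation}
By (\ref{G}), (\ref{norm}) and $|z|\ge|\Im z|$, this is the estimate for
$\pi_{j,n}$, for any $K\ge\kappa+1$. Finally, letting $z\to\infty$ along the
imaginary axis in (\ref{cauchy}) gives $1\le C\|\pi_{j,n}\|$, that is,
$\gamma_{j,n}\le C$.
\end{proof}

\section{Behavior of $Y$ near the origin}\label{sec:origin}

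In this section we compare the matrix
\begin{equation}\label{Y}
  Y(z)=\gamma_{N-1,n}
  \begin{pmatrix}\pi_{N,n}(z)&h_{N,n}(z)\\ \pi_{N-1,n}(z)&h_{N-1,n}(z)\end{pmatrix},
  \qquad N=n+m,
\end{equation}
with a matrix of Bessel functions. Up to the normalization of its rows, $Y$ is
the matrix of \cite{FIK}. The columns of a $2\times2$ matrix $\Phi$ are denoted by
$\Phi_1,\Phi_2$, and $\sigma_3=\operatorname{diag}(1,-1)$. The two matrices will
share the following properties in a disk centered at the origin.

\subsubsection*{Local RH problem for a weight \boldmath$w$:}
\begin{enumerate}
\item[(a)] $\Phi_1$ is analytic in the disk, and $\Phi_2$ is analytic off the
real axis.
\item[(b)] At real $x\ne0$ the column $\Phi_2$ has continuous boundary values
$\Phi_{2,\pm}$ from $\C_\pm$, and $\Phi_{2,+}(x)-\Phi_{2,-}(x)=w(x)\Phi_1(x)$.
\item[(c)] $\det\Phi\equiv i/(2\pi)$.
\item[(d)] $(\Im z)\,\Phi_2(z)\to0$ as $z\to0$, $z\notin\R$.
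\end{enumerate}

The matrix $Y$ solves this problem for $w=w_n$, in every disk. Indeed, (a) is
clear, and (b) is the Sokhotski-Plemelj formula. Property (d) follows by
dominated convergence, since $|\Im z|\le|x-z|$. For (c), use (\ref{move}) with
$j=N$ and $T=\pi_{N-1,n}$, and then orthogonality:
\[
  \det Y(z)=\frac{\gamma_{N-1,n}^2}{2\pi i}
  \int\frac{\pi_{N,n}(z)-\pi_{N,n}(x)}{x-z}\,\pi_{N-1,n}(x)w_n(x)\,dx=-\frac1{2\pi i}.
\]

For the Bessel matrix, let $\mathcal H_\nu=\frac12H^{(1)}_\nu$ in $\C_+$ and
$\mathcal H_\nu=-\frac12H^{(2)}_\nu$ in $\C_-$. Following \cite{KV,V}, we put
\begin{equation}\label{B}
  B(\zeta)=\sqrt{\frac\pi2}
  \begin{pmatrix}
  \zeta^{\frac12-\alpha}J_{\alpha+\frac12}(\pi\zeta)&
  \zeta^{\frac12+\alpha}\mathcal H_{\alpha+\frac12}(\pi\zeta)\\[1ex]
  \zeta^{\frac12-\alpha}J_{\alpha-\frac12}(\pi\zeta)&
  \zeta^{\frac12+\alpha}\mathcal H_{\alpha-\frac12}(\pi\zeta)
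  \end{pmatrix}.
\end{equation}

\begin{lemma}\label{bessel}
The matrix $B$ satisfies {\rm(a)--(c)} for $w(x)=|x|^{2\alpha}$ in the whole
plane, and $\zeta B_2(\zeta)\to0$ as $\zeta\to0$. For nonreal $\zeta$ with
$|\zeta|\ge1$,
\begin{equation}\label{B-bound}
  |B_1(\zeta)|\le C|\zeta|^{-\alpha}e^{\pi|\Im\zeta|},\qquad
  |B_2(\zeta)|\le C|\zeta|^{\alpha}e^{-\pi|\Im\zeta|}.
\end{equation}
\end{lemma}

\begin{proof}
Three-part formula numbers refer to \cite{AS}. The power series (9.1.10) of
$J_\nu$ shows that $B_1$ is entire. Together with
$H^{(1)}_\nu(e^{\pi i}s)=-e^{-\pi i\nu}H^{(2)}_\nu(s)$, see (9.1.39), it gives
\begin{equation}\label{parity}
  B_1(-\zeta)=-\sigma_3B_1(\zeta),\qquad B_2(-\zeta)=\sigma_3B_2(\zeta).
\end{equation}
For $x>0$ the jump relation is the identity $H_\nu^{(1)}+H_\nu^{(2)}=2J_\nu$, and
(\ref{parity}) carries it over to $x<0$. Property (c) is the Wronskian relation
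$J_{\nu+1}(s)\mathcal H_\nu(s)-J_\nu(s)\mathcal H_{\nu+1}(s)=i/(\pi s)$, see
(9.1.3), (9.1.4) and (9.1.16).

As $s\to0$ we have $\mathcal H_\nu(s)=O(|s|^{-|\nu|}\log|1/s|)$, see (9.1.6),
(9.1.8) and (9.1.9). Since $\frac32+\alpha>|\alpha\pm\frac12|$, it follows that
$\zeta B_2(\zeta)\to0$. For $|s|\ge1$ and $\Re s\ge0$ we have
$|J_\nu(s)|\le C|s|^{-1/2}e^{|\Im s|}$ and
$|\mathcal H_\nu(s)|\le C|s|^{-1/2}e^{-|\Im s|}$, see (9.2.1), (9.2.3) and
(9.2.4). This is (\ref{B-bound}) for $\Re\zeta\ge0$, and (\ref{parity}) gives the
rest.
\end{proof}

We now adapt $B$ to the weight $w_n$. By (E1) and (\ref{V3}), the origin is
interior to $S$ and $\psi$ is analytic there. Let
\[
  f(z)=\int_0^z\psi(s)\,ds=\psi(0)z+O(z^2).
\]
Fix $\delta\in(0,1)$ so small that $(-2\delta,2\delta)\subset S$, that $V$ and $f$
are analytic in $|z|<2\delta$, and that $f$ is injective there. As $f$ is real on
the real axis and $f'(0)>0$, the sign of $\Im f(z)$ is that of $\Im z$. The
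function $f(z)/z$ has no zeros and is positive for real $z$. For $|z|<2\delta$
define
\begin{equation}\label{P}
  D(z)=\Bigl(\frac{nf(z)}z\Bigr)^{\alpha}e^{nV(z)/2},\qquad
  P(z)=B\bigl(nf(z)\bigr)D(z)^{\sigma_3},
\end{equation}
with the analytic branch of $D$ that is positive on the real axis. Since
$|nf(x)|^{2\alpha}D(x)^{-2}=w_n(x)$, Lemma \ref{bessel} shows that $P$ solves the
local RH problem for $w_n$ in $|z|<2\delta$.

\begin{lemma}\label{P-bound}
For nonreal $z$ with $|z|=\delta$ we have $|P_1(z)|\le Ce^{nU(z)}$ and
$|P_2(z)|\le Ce^{-nU(z)}$.
\end{lemma}

\begin{proof}
The function $g(z)=\int\log(z-t)\psi(t)\,dt$ is analytic in $\C_+$ and continuous
up to $\R$. By (E2), its boundary value on $(-2\delta,2\delta)$ is
$\frac12V(x)+\pi i\int_x^\infty\psi(t)\,dt$. Thus $g-\frac12V+\pi if$ equals a
purely imaginary constant on this interval. By Schwarz reflection and the
identity theorem, it equals that constant in the upper half of the disk. Taking
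real parts, and using symmetry under complex conjugation, we get
\[
  U(z)=\tfrac12\Re V(z)+\pi|\Im f(z)|,\qquad |z|<2\delta .
\]
On $|z|=\delta$ we have $|nf|\ge1$ for large $n$, and
$|D|=\delta^{-\alpha}|nf|^\alpha e^{n\Re V/2}$. The lemma now follows from
(\ref{B-bound}).
\end{proof}

The main step of the proof is the following theorem.

\begin{theorem}\label{factor}
The matrix $M=YP^{-1}$ extends analytically to $|z|<2\delta$, and $\det M\equiv1$.
Moreover $|M(z)|\le C$ for $|z|\le\delta/2$, with $C$ independent of $n$.
\end{theorem}

\begin{proof}
By (c) we have $\det M=1$, and the $k$-th row of $M$ is
\begin{equation}\label{M}
  -2\pi i\,\bigl(Y_{k1}P_{22}-Y_{k2}P_{21},\ \ Y_{k2}P_{11}-Y_{k1}P_{12}\bigr).
\end{equation}
Each product here has one factor from a first column and one from a second column.

First fix $n$. By (b) the jumps in (\ref{M}) cancel, so $M$ is analytic in
$0<|z|<2\delta$, with a Laurent series $\sum_lA_lz^l$. By (a) and (d),
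$(\Im z)M(z)\to0$ as $z\to0$. On the circle $|z|=\varepsilon$ we have
$2i\Im z=z-\varepsilon^2/z$. Cauchy's estimate for the coefficients of
$(z-\varepsilon^2/z)M(z)$ therefore gives
$A_{l-1}-\varepsilon^2A_{l+1}=o(\varepsilon^{-l})$ as $\varepsilon\to0$. So
$A_{l-1}=0$ for all $l\le0$, and the singularity at the origin is removable.

Now insert Theorem \ref{bounds}, for $j=N$ and $j=N-1$, and Lemma \ref{P-bound}
into (\ref{M}). The exponentials cancel, and we are left with
\[
  |M(z)|\le C|\Im z|^{-K},\qquad |z|=\delta .
\]
On this circle $|z^2-\delta^2|=2\delta|\Im z|$. So the analytic function
$(z^2-\delta^2)^KM(z)$ is bounded on the circle, uniformly in $n$. By the maximum
principle the same bound holds inside. Since
$|z^2-\delta^2|\ge\frac34\delta^2$ for $|z|\le\delta/2$, the theorem follows.
\end{proof}

\begin{remark}
The argument does not identify $M(0)$. Unlike steepest descent, it therefore
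gives no asymptotic formula for an individual polynomial $\pi_{N,n}$. The three
kernels do not need one, since they are unchanged when $Y$ is multiplied on the
left by a constant matrix of determinant one.
\end{remark}

\section{Proof of Theorems \ref{thmI}--\ref{thmIII}}\label{sec:proof}

All three theorems come from one asymptotic formula for $Y$. Put
\[
  \widehat Y(\zeta)=M(0)^{-1}Y(\zeta_n)D(0)^{-\sigma_3},\qquad
  \widehat B(\zeta)=B(\zeta)e^{\beta\zeta\sigma_3},
\]
and let $\Omega_1=\C$ and $\Omega_2=\C\setminus\R$.

\begin{lemma}\label{scaling}
For $k=1,2$ we have $\widehat Y_k(\zeta)=\widehat B_k(\zeta)+O(1/n)$ as
$n\to\infty$, uniformly on compact subsets of $\Omega_k$.
\end{lemma}

\begin{proof}
Since $Y=MP$,
\[
  \widehat Y(\zeta)=M(0)^{-1}M(\zeta_n)\,B\bigl(nf(\zeta_n)\bigr)
  \bigl(D(\zeta_n)/D(0)\bigr)^{\sigma_3}.
\]
By Theorem \ref{factor} and Cauchy's estimate, $M(0)^{-1}$ is bounded, and so is
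$M'$ on $|z|\le\delta/4$. Hence $M(0)^{-1}M(\zeta_n)=I+O(1/n)$. Taylor's formula
gives $nf(\zeta_n)=\zeta+O(1/n)$ and
$D(\zeta_n)/D(0)=e^{\beta\zeta}(1+O(1/n))$. These three estimates are uniform for
bounded $\zeta$. As $B_k$ is analytic in $\Omega_k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmI}--\ref{thmIII}]
By Lemma \ref{scaling},
\[
  \Delta_{kl}(\zeta,\eta):=\det\bigl(\widehat Y_k(\zeta),\widehat Y_l(\eta)\bigr)
  -\det\bigl(\widehat B_k(\zeta),\widehat B_l(\eta)\bigr)=O(1/n),
\]
uniformly on compact subsets of $\Omega_k\times\Omega_l$. Write
$\tau=\gamma_{N-1,n}^2/(n\psi(0))$, and recall that $\det M(0)=1$. Comparing
(\ref{Y}) with Table \ref{finite} and (\ref{B}) with Table \ref{limiting}, we find
\begin{align*}
  \frac{\Delta_{11}(\zeta,\eta)}{\zeta-\eta}
  &=D(0)^{-2}\,\tau\,W_{I,N}(\zeta_n,\eta_n)
    -e^{\beta(\zeta+\eta)}\JJ_{\alpha,I}(\zeta,\eta),\\
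  \frac{\Delta_{21}(\zeta,\eta)}{\zeta-\eta}
  &=\tau\,W_{II,N}(\zeta_n,\eta_n)
    -e^{-\beta(\zeta-\eta)}\JJ_{\alpha,II}(\zeta,\eta),\\
  \frac{\Delta_{22}(\zeta,\eta)}{\zeta-\eta}
  &=D(0)^{2}\,\tau\,W_{III,N}(\zeta_n,\eta_n)
    -e^{-\beta(\zeta+\eta)}\JJ_{\alpha,III}(\zeta,\eta),
\end{align*}
where $D(0)^2=(n\psi(0))^{2\alpha}e^{nV(0)}$. The estimate $\Delta_{21}=O(1/n)$ is
Theorem \ref{thmII}.

For the other two theorems we must show that
$\Delta_{kk}(\zeta,\eta)/(\zeta-\eta)=O(1/n)$ for $\zeta,\eta$ in a compact subset
of $\Omega_k$. Choose $\varepsilon>0$ such that the closed
$\varepsilon$-neighborhood of that set lies in $\Omega_k$. For $\zeta$ in this
neighborhood with $|\zeta-\eta|\ge\varepsilon$, the estimate is immediate. Since
$\Delta_{kk}(\eta,\eta)=0$, the quotient is analytic in $\zeta$ in the disk
$|\zeta-\eta|\le\varepsilon$, and the maximum principle extends the estimate to
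this disk. The case $k=1$ is Theorem \ref{thmI}, and the case $k=2$ is
Theorem \ref{thmIII}.
\end{proof}

\end{document}
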